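# Attractors and Error Thresholds of Autocatalytic Reaction Networks on Sequence Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stable rest points of the generalized Schlögl model with mutation are determined for sequences of any length $\nu$ over any number $\kappa$ of letters. Every orbit converges, and every stable rest point is a product of distributions on the individual sites. As the substitution probability $w$ grows, the number of stable rest points falls from $\kappa^\nu$ to $(\kappa+1)^\nu$ at $w=1/(2\kappa)$, and to one at $w=(1+\sqrt{\kappa-1})^{-2}$. The two thresholds coincide for binary sequences, and neither depends on $\nu$. For arbitrary second order networks we find the smallest mutation rate that guarantees global stability. For two species it is $1/4$, as conjectured by Stadler, Schnabl, Forst and Schuster.

## 1. Introduction

Some thirty years ago Stadler, Schnabl, Forst and Schuster (1995) asked what becomes of the error threshold (Eigen, 1971) when replication needs a catalyst from the population itself. Their principal example was the **generalized Schlögl model**, in which each species catalyzes only its own replication. They gave a complete qualitative analysis for two, three and four species, and found thresholds in the form of supercritical and subcritical bifurcations. For longer sequences they obtained the linear stability of the uniform distribution. They also conjectured that no two-species network is bistable at mutation rates above $1/4$.

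The case of equal mutation rates between all species is now well understood. It reappeared in models of language evolution (Nowak *et al.*, 2001; Mitchener, 2003), and it corresponds to sequences of length one. Longer sequences have been studied by approximation and simulation (Wagner *et al.*, 2010; Obermayer and Frey, 2010). Obermayer and Frey assume localization about a master sequence and close the moment equations with a binomial distribution. Without uncatalyzed replication they predict a threshold that stays finite for long binary chains, and they report the value $1/6$. Such methods cannot exclude further attractors. Rest points of general two-species systems were counted by Duong and Han (2020), and Bauer *et al.* (2019) proved uniqueness for sufficiently strong additive mutation.

The rest point equation of the Schlögl model is also the recursion for a spin system on the tree of degree three. Its solutions for a single site are known from the Potts model (Külske *et al.*, 2014). Galanis *et al.* (2015, 2016) relate attractive solutions to local maxima of a matrix norm quotient. The *global* maximum of this quotient is multiplicative over sites, as in the theory of hypercontractivity (Bonami, 1970; Beckner, 1975), and extremal Gibbs measures of independent systems are products (Georgii, 1988). Neither fact determines the *local* maxima, and these are the attractors of the kinetic equation.

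The difficulty is the number of candidates. Without mutation a system of $n=\kappa^\nu$ species has $2^n-1$ rest points, and most of them correlate the sites. Our main result is that **every rest point with correlated sites is linearly unstable** (theorem 4.1). It yields the complete list of stable rest points for all $\kappa$ and $\nu$ (theorem 4.2). For binary sequences the factorization holds also with asymmetric, site dependent error rates and multiplicative rate constants.

Section 2 introduces the equation and a stability criterion. Section 3 gives exact conditions for global stability and proves the two-species conjecture. Section 4 deals with the attractors of the Schlögl model.

## 2. The replication-mutation equation

*2.1. The model and its assumptions*

Species $j$ catalyzes the replication of template $i$ with rate constant $a_{ij}\ge0$, and $A=(a_{ij})\neq0$. The copy is of type $k$ with probability $q_{ki}>0$, so $Q=(q_{ki})$ is column stochastic. The relative concentrations lie in the simplex $S_n$ and obey

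$$\dot x=Qp(x)-\Phi(x)\,x,\qquad p_i(x)=x_i(Ax)_i,\qquad \Phi=\sum_i p_i. \tag{1}$$

Products and powers of vectors are taken componentwise. We write $E$ for the identity matrix, $J$ for the matrix of ones, and $\mathbf c$ for the center of $S_n$.

Where $\Phi>0$, and in particular in the interior of $S_n$, equation (1) reads

$$\dot x=\Phi\,(F(x)-x),\qquad F(x)=Qp(x)/\Phi(x).$$

All components of $F$ are at least $q_{\min}=\min q_{ki}$. Hence an orbit starting with $\Phi>0$ enters the interior at once and then stays in a compact part of it. Brouwer's theorem on $\{x: x_k\ge q_{\min}\text{ for all }k\}$ provides an interior rest point.

*Stable* means Lyapunov stable. A *sink* is a rest point at which all eigenvalues of the Jacobian on $S_n$ have negative real part. A stable rest point is *globally stable* if it attracts every state with $\Phi>0$. If $A$ has a positive diagonal, these states make up the whole simplex.

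*2.2. The uniform error rate model*

Species are now sequences of length $\nu$ over $\kappa\ge2$ letters. Each letter is replaced by a given other letter with probability $w$, independently at all sites. With

$$m=\kappa-1,\qquad q=1-mw,\qquad r=\frac1w-\kappa$$

we have

$$Q=Q_0^{\otimes\nu},\qquad Q_0=w\,(rE+J). \tag{2}$$

Unless stated otherwise $0<w<1/\kappa$, so that $r>0$. The hypercube model of Stadler *et al.* (1995) is the case $\kappa=2$, and their uniform mutation rate model is the case $\nu=1$.

*2.3. A criterion for global stability*

**Lemma 2.1.** Let $y$ be an interior rest point, and let $\mathcal P$ be the set of edges, taken in both directions, of a connected graph on the species. Put

$$L(x)=\max_{(k,l)\in\mathcal P}\log\frac{x_ky_l}{x_ly_k}.$$

If $L(F(x))<L(x)$ for all interior $x\ne y$, then $y$ is globally stable.

**Proof.** $L$ is non-negative, vanishes only at $y$, and has compact sublevel sets in the interior. If $x\neq y$ and $(k,l)$ attains the maximum, the hypothesis gives $F_k/F_l<x_k/x_l$. The time derivative of $\log(x_k/x_l)$ is therefore

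$$\Phi\left(\frac{F_k}{x_k}-\frac{F_l}{x_l}\right)<0.$$

Thus $L$, a maximum of finitely many smooth functions, has a negative right derivative along the orbit. It is a strict Lyapunov function. ∎

## 3. Global stability

*3.1. The general case*

The estimate in the following proof is Birkhoff's (1957) contraction of the projective metric. We include it because the limiting case is needed.

**Theorem 3.1.**

(i) If $q_{ki}q_{lj}\le9\,q_{kj}q_{li}$ for all indices, then equation (1) has a globally stable rest point for every $A$.

(ii) For the mutation matrix (2) this conclusion holds if and only if $(q/w)^\nu\le3$. Otherwise some positive matrix $A$ yields two sinks.

**Proof.** (i) We apply lemma 2.1 to an interior rest point $y$ and the complete graph. Let $x\neq y$. On the nonzero rows of $A$ put $h_i=\log(p_i(x)/p_i(y))$. Both $x_i/y_i$ and $(Ax)_i/(Ay)_i$ lie between the smallest and the largest of the ratios $x_j/y_j$. Hence $\max h-\min h\le2L(x)$. For fixed $k,l$ define

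$$\psi(s)=\log\frac{\sum_iq_{ki}\,p_i(y)e^{sh_i}}{\sum_iq_{li}\,p_i(y)e^{sh_i}}.$$

Then $\psi'=\sum_i(\alpha_i-\beta_i)h_i$, where $\alpha$ and $\beta$ are the probability vectors proportional to the terms of the numerator and of the denominator.

Let $a$ and $b$ be the weights which $\alpha$ and $\beta$ give to the set $\{i:\alpha_i>\beta_i\}$. Put $X=\sqrt{a(1-b)}$ and $Y=\sqrt{b(1-a)}$. The hypothesis gives $X\le3Y$, and the Cauchy–Schwarz inequality gives $X+Y\le1$. Consequently

$$a-b=X^2-Y^2\le\tfrac12(X+Y)^2\le\tfrac12,\qquad \psi'\le(a-b)(\max h-\min h)\le L(x).$$

The function $\psi$ is analytic and bounded on the real line, so $\psi'$ cannot equal the positive constant $L(x)$ on $[0,1]$. Thus $\psi(1)-\psi(0)<L(x)$. Since $F(y)=y$, maximizing over $k,l$ gives $L(F(x))<L(x)$.

(ii) Put $R=(q/w)^\nu$. The entries of $Q$ lie between $w^\nu$ and $q^\nu$, so (i) applies if $R\le3$.

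If $R>3$, take sequences $i,j$ which differ at every site, and let $a_{ii}=a_{jj}=1$ be the only nonzero rate constants. The ratio $z=x_i/x_j$ obeys

$$\dot z=-w^\nu x_j\,(z-1)\big(z^2-(R-1)z+1\big).$$

The cubic has three simple positive roots. Since $F$ depends on $z$ alone, each root determines a rest point, and the remaining eigenvalues there equal $-\Phi$. The outer roots give two sinks, which persist when $A$ is perturbed to a positive matrix. ∎

For $n$ species with uniform mutation rate $w$ the sharp bound is therefore $w\ge1/(n+2)$.

**Corollary** (the two-species conjecture). Let $n=2$ and let $A$ be positive. There is a unique and globally stable rest point for every mutation rate $\frac14\le w\le1$.

**Proof.** For $w\le1/2$ use theorem 3.1(i). For $w>1/2$ note that

$$\frac{p_1}{p_2}=\frac{z(a_{11}z+a_{12})}{a_{21}z+a_{22}}$$

increases with $z=x_1/x_2$. Hence $F_1-x_1=w+(1-2w)p_1/\Phi-x_1$ is strictly decreasing in $x_1$. It is positive at $0$ and negative at $1$. ∎

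*3.2. Sequence specific catalysis*

Let $a_{ij}=\eta^{d(i,j)}$, where $d$ is the Hamming distance and $0\le\eta<1$. The value $\eta=0$ gives the Schlögl model $A=E$. By symmetry $\mathbf c$ is a rest point.

**Theorem 3.2.** For this reaction matrix and the mutation matrix (2), $\mathbf c$ is globally stable if and only if

$$P(t)=t^2-\big(r(1-\eta)-2m\eta\big)t+m\big(1+(m-1)\eta\big)>0\qquad\text{for all }t>1.$$

This condition does not depend on $\nu$. For $\kappa=2$ it reads $w\ge(1-\eta)/4$. For $\kappa\ge3$ and $\eta=0$ it reads $w>(1+\sqrt m)^{-2}$.

**Proof.** Let $B_\eta=(1-\eta)E+\eta J$, so that $A=B_\eta^{\otimes\nu}$ and $Q_0=qB_{w/q}$. If a positive vector $v\in\mathbb R^\kappa$ has smallest entry $1$ and largest entry $t$, then

$$\frac{(B_\eta v)_i}{(B_\eta v)_j}=1+\frac{(1-\eta)(v_i-v_j)}{(1-\eta)v_j+\eta\sum_kv_k}\le1+\frac{(1-\eta)(t-1)}{1+\eta(t+m-1)}=:\gamma_\eta(t).$$

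The function $\gamma_\eta$ is increasing, and the bound is attained by $v=(t,1,\dots,1)$.

Take $y=\mathbf c$ in lemma 2.1, and join sequences at Hamming distance one. Put $t=e^{L(x)}$. The tensor factors belonging to the other sites form non-negative linear combinations, which preserve a bound on the ratios at a given site. Neighboring entries of $Ax$ therefore have ratio at most $\gamma_\eta(t)$. Those of $p(x)$ have ratio at most $T=t\gamma_\eta(t)$, and those of $F(x)$ at most $\gamma_{w/q}(T)$. Substitution gives

$$t-\gamma_{w/q}(T)=\frac{(t-1)P(t)}{\big(1+\eta(t+m-1)\big)(r+T+m)}. \tag{3}$$

If $P>0$ on $(1,\infty)$, lemma 2.1 applies. Otherwise $P$ has a root $t>1$. By (3), the normalized vector $(t,1,\dots,1)$ is then a rest point for one site, and its $\nu$-fold tensor power is a rest point different from $\mathbf c$. The two special cases follow by minimizing $P(t)/t$. ∎

For $\nu=1$ this is the coherence threshold of Nowak *et al.* (2001).

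## 4. The generalized Schlögl model

*4.1. Gradient form*

Let $A$ be diagonal with positive diagonal entries. Assume detailed balance, that is, $Q\Pi$ is symmetric for some positive diagonal matrix $\Pi$. Put

$$C=(\Pi^{-1}A)^{1/3},\qquad G=CQAC^{-2}=C(Q\Pi)C.$$

The matrix $G$ is symmetric and has positive entries. It is positive definite if the eigenvalues of $Q$ are positive. The substitution $u=Cx/\Phi(x)$ maps the rest points bijectively onto the positive solutions of

$$u=Gu^2. \tag{4}$$

For such a solution let $U=\operatorname{diag}(u)$ and $K=U^{1/2}GU^{1/2}$. Since $Ku^{3/2}=u^{3/2}$, the Perron–Frobenius theorem shows that the eigenvalues of $K$ are $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n$. We write $\lambda(u)=\lambda_2$.

**Lemma 4.1.**

(i) The eigenvalues of the Jacobian at a rest point are $\Phi\,(2\lambda_j-1)$, $j=2,\dots,n$.

(ii) The function $V=\langle(Cx)^2,G(Cx)^2\rangle/\|Cx\|_3^4$ increases strictly along non-constant orbits, and every orbit converges to a rest point.

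(iii) For almost every initial state the limit satisfies $\lambda\le1/2$.

**Proof.** (i) The Jacobian in $\mathbb R^n$ is $2QA\operatorname{diag}(x)-\Phi E-x(\nabla\Phi)^{\mathsf T}$. The tangent space of $S_n$ is an invariant complement of the invariant line $\mathbb Rx$, so we may calculate modulo $x$. The last term then drops out. Conjugation by $C$ turns the rest into $\Phi(2GU-E)$, and $GU$ is similar to $K$.

(ii) The vector $\xi=Cx/\|Cx\|_3$ moves on the surface $\sum\xi_i^3=1$ according to

$$\dot\xi=\|Cx\|_3\,(G\xi^2-V\xi),\qquad V=\langle\xi^2,G\xi^2\rangle.$$

A tangent vector $\zeta$ satisfies $\sum\xi_i^2\zeta_i=0$, and so

$$dV(\zeta)=4\sum_i\xi_i\,\zeta_i\,(G\xi^2-V\xi)_i.$$

Up to a change of time with bounded positive factor, we have the gradient flow of $V$ for the metric $\sum\xi_i\,d\xi_i^2$. An orbit of a real analytic gradient flow which stays in a compact set converges to a single point (Łojasiewicz, 1984).

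(iii) By the center-stable manifold theorem (Shub, 1987, theorem III.7), a rest point with $\lambda>1/2$ has a neighborhood in which all forward orbits that never leave lie on a $C^1$ disc of positive codimension. Countably many such neighborhoods cover all these rest points. An orbit converging to one of them meets one of the discs at an integer time. The time maps of the flow are local diffeomorphisms, so the corresponding initial states form a null set. ∎

*4.2. Factorization of stable rest points*

In the next two lemmas $G=B\otimes H$, where both factors are symmetric and positive definite and have positive entries. Latin indices refer to $B$ and Greek indices to $H$. Both proofs construct an unstable direction from the difference of two solutions or two components, a device used by Pacella (2002) to prove symmetry for elliptic equations with convex nonlinearity.

**Lemma 4.2.** Suppose that $b_{ik}b_{jl}\ge b_{il}b_{jk}$ whenever $i<j$ and $k<l$. Then every positive solution of (4) with $\lambda(u)\le1/2$ has the form $u_{i\alpha}=v_iz_\alpha$.

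**Proof.** We work with two copies of the system, that is, with arrays $g(i\alpha,j\beta)$ and the positive definite operator $\Gamma=G\otimes G$. Let $\sigma$ exchange $i$ and $j$ while keeping $\alpha$ and $\beta$ fixed. It is an isometry and commutes with $\Gamma$. Put

$$Z=u_{i\alpha}u_{j\beta},\qquad Z'=\sigma Z=u_{j\alpha}u_{i\beta},\qquad D=Z-Z',\qquad W=Z+Z'.$$

We have $Z=\Gamma Z^2$ and $Z'=\Gamma Z'^2$, and therefore

$$D=\Gamma(WD). \tag{5}$$

The entries of $D$ are the $2\times2$ minors of $(u_{i\alpha})$, so we must show that $D=0$. Suppose not, and set

$$f=\operatorname{sgn}(j-i)\,|D|.$$

Under $\sigma$ the arrays $D$ and $f$ are odd, and $W$ is even. We estimate $\langle Zf,\Gamma Zf\rangle$ from both sides.

*Upper bound.* Exchanging the two copies, $i\alpha\leftrightarrow j\beta$, preserves $Z$ and $D$ and changes the sign of $f$. Hence $Z^{1/2}f$ is an antisymmetric tensor. On antisymmetric tensors the operator $Z^{1/2}\Gamma Z^{1/2}=K\otimes K$ has the eigenvalues $\lambda_a\lambda_b$ with $a<b$. As $K$ is positive definite, the largest of them is $\lambda(u)$. Thus

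$$\langle Zf,\Gamma Zf\rangle\le\lambda(u)\,\langle f,Zf\rangle=\tfrac12\lambda(u)\,\langle D,WD\rangle. \tag{6}$$

*Lower bound.* We have $2Zf=Wf+Df$. The first term is odd under $\sigma$. The second is even and nonzero. The mixed terms therefore vanish, and

$$4\langle Zf,\Gamma Zf\rangle=\langle Wf,\Gamma Wf\rangle+\langle Df,\Gamma Df\rangle>\langle Wf,\Gamma Wf\rangle.$$

For any $\sigma$-odd array $g$,

$$\langle g,\Gamma g\rangle=2\sum_{i<j,\;k<l}\ \sum_{\alpha,\beta,\gamma,\delta}(b_{ik}b_{jl}-b_{il}b_{jk})\,h_{\alpha\gamma}h_{\beta\delta}\;g(i\alpha,j\beta)\,g(k\gamma,l\delta).$$

All coefficients are non-negative, and $Wf=|WD|$ for $i<j$. Together with (5) this gives

$$4\langle Zf,\Gamma Zf\rangle>\langle WD,\Gamma(WD)\rangle=\langle D,WD\rangle. \tag{7}$$

Since $\langle D,WD\rangle>0$, inequalities (6) and (7) imply $\lambda(u)>1/2$, a contradiction. ∎

The hypothesis on $B$ holds automatically for two letters. It fails for $B=rE+J$ with three or more letters, and a further step is needed.

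**Lemma 4.3.** Let $B=rE+J$ with $r>0$. After a permutation of the letters, every positive solution of (4) with $\lambda(u)\le1/2$ has the form $(t,1,\dots,1)\otimes z$ with $t\ge1$.

**Proof.** Write $u_i=(u_{i\alpha})_\alpha$. Equation (4) reads

$$u_i=H\Big(ru_i^2+\sum_ju_j^2\Big).$$

Call the letter $i$ *active* if some vector $\varphi$ satisfies

$$r\langle\varphi,H\varphi\rangle>\sum_\alpha\frac{\varphi_\alpha^2}{2u_{i\alpha}}.$$

At most one letter is active. Indeed, $G-rE\otimes H=J\otimes H$ is positive semidefinite. Two active letters would thus give a two-dimensional space on which $\langle\phi,G\phi\rangle>\frac12\langle\phi,U^{-1}\phi\rangle$ for $\phi\neq0$. The minimax principle would yield $\lambda(u)>1/2$.

Next suppose that $u_{i\alpha}>u_{j\alpha}$ for some $j$ and $\alpha$. Let $\varphi$ be the positive part of $g=u_i^2-u_j^2$. Since $rHg=u_i-u_j$ and $H$ has positive entries,

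$$r\langle\varphi,H\varphi\rangle\ge r\langle\varphi,Hg\rangle=\sum_\alpha\frac{\varphi_\alpha^2}{u_{i\alpha}+u_{j\alpha}}>\sum_\alpha\frac{\varphi_\alpha^2}{2u_{i\alpha}}.$$

Hence $i$ is active. An inactive letter $i$ therefore satisfies $u_i\le u_j$ for all $j$, and we may assume $u_1\ge u_2=\dots=u_\kappa$.

The map $u\mapsto Gu^2$ preserves the subspace $u_2=\dots=u_\kappa$. In the coordinates $\tilde u=(u_1,m^{1/3}u_2)$ it becomes $\tilde u\mapsto(\tilde B\otimes H)\tilde u^2$, where

$$\tilde B=\begin{pmatrix}r+1&m^{1/3}\\ m^{1/3}&(r+m)m^{-1/3}\end{pmatrix}.$$

This matrix is positive definite, because its determinant is $m^{-1/3}r(r+\kappa)$. The derivative of the restricted map is a restriction of $2GU$, so $\lambda(\tilde u)\le\lambda(u)\le1/2$. By lemma 4.2, $u_1$ is proportional to $u_2$. ∎

**Theorem 4.1.** Let $A=A_1\otimes\dots\otimes A_\nu$ with positive diagonal matrices $A_\ell$, and let $Q=Q_1\otimes\dots\otimes Q_\nu$ with positive stochastic matrices $Q_\ell$. Suppose that each site is of one of the following types.

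(a) There are two letters and $\det Q_\ell>0$.

(b) $A_\ell=E$, and $Q_\ell$ describes uniform substitution among $\kappa_\ell$ letters with $w_\ell<1/\kappa_\ell$.

(c) $Q_\ell$ satisfies detailed balance, has positive eigenvalues, and has non-negative $2\times2$ minors.

Then the rest points without a positive eigenvalue are exactly the tensor products of one-site rest points without a positive eigenvalue. Almost every orbit converges to such a product. The sinks are exactly the tensor products of one-site sinks.

**Proof.** Type (a) is a special case of (c). We have $G=G_1\otimes\dots\otimes G_\nu$ with positive definite factors. Diagonal scaling preserves the signs of minors, so lemma 4.2 applies to a factor of type (c). Lemma 4.3 applies to a factor of type (b), after a scalar has been absorbed into the other factors.

Write $G=G_1\otimes H$. If $\lambda(u)\le1/2$, then $u=v\otimes z$. Equation (4) makes $G_1v^2$ proportional to $v$, and after rescaling we have $v=G_1v^2$ and $z=Hz^2$. Conversely, the product of any two such solutions solves (4). Its matrix $K$ is the tensor product of the two smaller ones, whence

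$$\lambda(v\otimes z)=\max\{\lambda(v),\lambda(z)\}.$$

Induction on $\nu$ and lemma 4.1 complete the proof. ∎

**Remark.** A local maximum of $V$ satisfies $\lambda\le1/2$. For these matrices, therefore, all positive local maximizers of $\langle y,Gy\rangle/\|y\|_{3/2}^2$ are products, and not only the global ones.

*4.3. Stable rest points for uniform error rates*

Let $A=E$ and let $Q$ be given by (2). Define

$$w_-=\frac1{2\kappa},\qquad w_+=\frac1{(1+\sqrt{\kappa-1})^2}.$$

We have $w_-=w_+=1/4$ for $\kappa=2$, and $w_-<w_+$ otherwise. For $w\le w_+$ put

$$t_+=\tfrac12\Big(r+\sqrt{r^2-4m}\Big).$$

For $k=1,\dots,\kappa$ let $y^{(k)}$ be the distribution with weight $t_+/(t_++m)$ on the letter $k$ and weight $1/(t_++m)$ on each other letter. Let $y^{(0)}$ be the uniform distribution on the letters.

**Theorem 4.2.** For all $\kappa\ge2$, $\nu\ge1$ and $0<w<1/\kappa$, every orbit converges to a rest point. Moreover:

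(i) $\mathbf c$ is globally stable if and only if $w>w_+$, or $\kappa=2$ and $w=w_+$.

(ii) If $w_-<w<w_+$, there are exactly $(\kappa+1)^\nu$ stable rest points. They are the products
$$y^{(k_1)}\otimes\dots\otimes y^{(k_\nu)},\qquad k_\ell\in\{0,1,\dots,\kappa\}.$$

(iii) If $w<w_-$, there are exactly $\kappa^\nu$ stable rest points. They are the products with all $k_\ell\ne0$.

In cases (ii) and (iii) these points are sinks, and their basins cover $S_n$ up to a set of measure zero. For $\kappa\ge3$, the only stable rest point at $w=w_+$ is $\mathbf c$, and the stable rest points at $w=w_-$ are those of (iii).

**Proof.** Convergence is lemma 4.1, and (i) is theorem 3.2 with $\eta=0$. By theorem 4.1 it remains to find the solutions of $v=(rE+J)v^2$ with $\lambda\le1/2$. Lemma 4.3 with $H=(1)$ shows that they are proportional to $(t,1,\dots,1)$ with $t\ge1$, up to permutation.

For $t=1$ we have $\lambda=r/(r+\kappa)=1-\kappa w$. This is below $1/2$ if and only if $w>w_-$.

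For $t>1$, equation (3) gives $t^2-rt+m=0$, and subtracting two components of the equation for $v$ gives $v_1+v_2=1/r$. On vectors supported on the letters $2,\dots,\kappa$ and summing to zero, $GU$ has the eigenvalue $rv_2=1/(1+t)<1/2$. On the invariant plane of vectors $(a,b,\dots,b)$ its eigenvalues are $1$ and the determinant

$$\mu=r(r+\kappa)\,v_1v_2=\frac{t(t+m)}{(1+t)(t^2+m)}.$$

We find

$$1-2\mu=\frac{(t-1)(t^2-m)}{(1+t)(t^2+m)}.$$

The two roots of $t^2-rt+m$ have product $m$, and they are real and distinct exactly when $w<w_+$. In that range $t_+$ gives a sink. The smaller root is either at most $1$ or gives $\lambda>1/2$. This proves (ii), (iii) and the statement on basins.

Finally let $\kappa\ge3$ and $w=w_\pm$. If all factors of a product but one are rest points, the remaining factor follows the one-site equation up to a constant factor in time. Instability of a factor thus implies instability of the product. On the invariant line $(t,1,\dots,1)$, the sign of $\dot t$ is that of $-(t-1)(t^2-rt+m)$.

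At $w=w_+$ this expression is $-(t-1)(t-\sqrt m)^2$, so the factors $y^{(k)}$ with $k\neq0$ are unstable, while $y^{(0)}$ is a sink. At $w=w_-$ it is $-(t-1)^2(t-m)$, so $y^{(0)}$ is unstable, while $t_+=m$ gives sinks. ∎

**Table 1.** Thresholds and numbers of stable rest points for every chain length $\nu$.

| $\kappa$ | $w_-$ | $w_+$ | $w<w_-$ | $w_-<w<w_+$ | $w>w_+$ |
|---|---|---|---|---|---|
| 2 | $1/4$ | $1/4$ | $2^\nu$ | – | 1 |
| 3 | $1/6$ | $3-2\sqrt2$ | $3^\nu$ | $4^\nu$ | 1 |
| 4 | $1/8$ | $1-\sqrt3/2$ | $4^\nu$ | $5^\nu$ | 1 |

The stable rest points found by Stadler *et al.* (1995) for these models are the cases $\nu=1$ and $(\kappa,\nu)=(2,2)$.

For binary sequences the Hamming distance from the consensus sequence is exactly binomial at every stable rest point, with mean $\frac\nu2(1-\sqrt{1-4w})$ for $w\le1/4$. This justifies the binomial assumption of Obermayer and Frey (2010) in the case of complete specificity and no uncatalyzed replication. The threshold in this case is $1/4$ rather than $1/6$.

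*4.4. Complementary replication*

For $\kappa=2$ the matrix (2) also makes sense when $1/2\le w<1$. For $w>1/2$ the condition $\det Q_\ell>0$ of theorem 4.1 fails, and it cannot be dropped: at $\nu=2$ and $w$ near $1$, Stadler *et al.* (1995) found sinks concentrated on two complementary sequences, which are not products. They also showed that $\mathbf c$ is a sink for $1/4<w<1/2+1/\sqrt8$. The range of global stability is smaller.

**Theorem 4.3.** Let $\kappa=2$, $A=E$ and $0<w<1$. The center is globally stable for every $\nu$ if and only if $1/4\le w\le3/4$.

**Proof.** The case $w<1/2$ is theorem 4.2, and $F\equiv\mathbf c$ for $w=1/2$. For $w>1/2$ write $Q=\Theta Q'$, where $\Theta$ exchanges each sequence with its complement and $Q'$ has error rate $1-w$. The function $L$ in the proof of theorem 3.2 is invariant under $\Theta$, so that proof applies for $w\le3/4$.

Let $w>3/4$. Take $\Pi=E$ in section 4.1, and let $V'$ be the function $V$ for one site with error rate $1-w<1/4$. The center of that system is a source, so some $v$ satisfies $V'(v)>V'(y^{(0)})=2^{-1/3}$. Put $g=(v^2)^{\otimes\nu}$ and choose $x$ with $x^2$ proportional to $g+\Theta g$. Then

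$$V(x)=\frac{\langle g+\Theta g,\,Q'(g+\Theta g)\rangle}{\|g+\Theta g\|_{3/2}^2}\ge\frac{2\langle g,Q'g\rangle}{4\|g\|_{3/2}^2}=\tfrac12V'(v)^\nu.$$

For large $\nu$ this exceeds $V(\mathbf c)=2^{-\nu/3}$. By lemma 4.1 the orbit of $x$ does not converge to $\mathbf c$. ∎

## 5. Conclusions

The Schlögl model couples all sites through the quadratic replication term, yet its stable states contain no correlations between sites. Their number and composition follow from the one-site problem. With two letters the consensus sequence is lost continuously at $w=1/4$. With three or more letters it is lost by a jump at $w_+$, and there is hysteresis down to $w_-$. In this interval an effect appears which cannot be seen at length one: any subset of the sites can retain its consensus letters while the other sites are random.

These thresholds do not depend on the chain length. The bound valid for all networks does. By theorem 3.1 a suitably chosen network remains bistable up to $w=1/(\kappa-1+3^{1/\nu})$, which approaches random replication as $\nu$ grows, and no network remains bistable beyond this value in the range $w\le1/\kappa$.

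The unstable rest points have not been classified here. The list of attractors also remains open for uncatalyzed background replication, for partial specificity $\eta>0$ below the threshold of theorem 3.2, and for unequal rate constants under uniform substitution among three or more letters.
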